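# Subgame-Perfect Correlated Equilibria of Multi-Player Markov Games in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study equilibria of infinite-horizon discounted Markov games whose incentive guarantees hold after *every* history. Stationary equilibria of this kind are PPAD-hard to compute, and existing general algorithms for history-dependent ones take time exponential in the number of players. We first show that an $\epsilon$-approximate subgame-perfect correlated equilibrium of any succinctly represented general-sum Markov game can be computed in time polynomial in the size of the game, $1/\epsilon$, and $1/(1-\gamma)$. This answers a question of Gan and Majumdar. The equilibrium is stationary on the path of play and uses polynomially many memory states off it. In turn-based games it is a pure subgame-perfect Nash equilibrium and needs no mediator. In zero-sum Markov games with networked separable interactions (zero-sum NMGs), the players can randomize independently, provided that their draws are disclosed after each round. We then show that this disclosure cannot simply be dropped: if only states and actions are observed, computing a finite-state subgame-perfect Nash equilibrium of a zero-sum NMG is PPAD-hard.

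## 1 Introduction

Markov games (MGs) [1] are the standard model of multi-agent sequential decision-making. A convincing solution of such a game should remain an equilibrium in every situation that can arise, including those that follow a deviation. Stationary Markov perfect equilibria have this property and always exist [2]. However, they are PPAD-hard to compute, even when correlation is allowed and the game is turn-based with two players [3, 4].

Park, Zhang, and Ozdaglar [5] asked which multi-player MGs escape this hardness. They introduced zero-sum NMGs, whose one-shot versions are solvable by linear programming [6], and found that stationary equilibria remain hard unless the network is a star. Like [3], they obtain efficient algorithms for the remaining cases by truncating the horizon. Truncation controls incentives at the start of play, but after the last planned round the policy is arbitrary. Restarting the plan does not repair this, because it changes the continuation values on which the last planned rounds relied.

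Economics usually keeps perfection and gives up the Markov property instead. Subgame-perfect equilibria are then computed by iterating on sets of payoff vectors [7, 8], whose dimension is the number of players $n$. The best general guarantee we know, due to Gan and Majumdar [9], is exponential in $n$. They leave open whether even one correlated equilibrium can be found in time polynomial in $n$, as it can in one-shot games [10]. This leads to our question: *Can an equilibrium that holds after every history be computed efficiently in an infinite-horizon MG with many players?*

We answer it affirmatively, with no assumption on the rewards or the transitions. Related work is discussed in Appendix A.

**Contributions.** First, we reduce the computation of a subgame-perfect correlated equilibrium to polynomially many one-shot correlated equilibrium computations (Theorem 1). The algorithm is a variant of value iteration that solves each auxiliary game against the running *minimum* of the past values. Second, we derive polynomial-time algorithms for succinct MGs, turn-based MGs, and zero-sum NMGs, and a polynomial sample complexity under a generative model (Corollaries 1 and 2). Third, we prove that subgame-perfect *Nash* equilibria of zero-sum NMGs are PPAD-hard for controllers of any polynomial size, even though they may condition on past actions (Theorem 2). Table 1 summarizes these results.

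| Games | Equilibrium holding after every history | Earlier work | This paper |
|---|---|---|---|
| Succinct general-sum | Correlated | Exponential in $n$ [9] | Polynomial |
| Turn-based | Pure Nash | Correlated only, polynomial for constant $\gamma,\epsilon$ [9] | Polynomial |
| Zero-sum NMGs | Independent draws, disclosed afterwards | Stationary ones are PPAD-hard [5] | Polynomial |
| Zero-sum NMGs | Nash, draws not disclosed | Stationary ones are PPAD-hard [5] | Finite-state ones are PPAD-hard |

*Table 1: "Polynomial" refers to the size of the game, $1/\epsilon$, and $1/(1-\gamma)$.*

**Notation.** Inequalities and minima between vectors are coordinatewise, and $\|\cdot\|$ is the maximum norm. A scalar added to a vector is added to every coordinate. We write $(c)_+=\max\{c,0\}$, and $\tilde O$ hides logarithmic factors.

## 2 Preliminaries

### 2.1 Markov games

An MG has players $\mathcal N=[n]$, a set $\mathcal S$ of $S$ states, transitions $\mathbb P(\cdot\mid s,a)$, rewards $r_i(s,a)\in[-1,1]$, and a discount factor $\gamma<1$. Each player has at most $A$ actions, and the action sets may depend on the state. Player $i$ maximizes $\mathbb E\sum_{t\ge1}\gamma^{t-1}r_i(s_t,a_t)$. We write $H=1/(1-\gamma)$, so all values lie in $[-H,H]$.

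**Auxiliary games.** For $x\in\mathbb R^{\mathcal N\times\mathcal S}$, the auxiliary game at $s$ has payoffs
$$Q_i^x(s,a)=r_i(s,a)+\gamma\sum_{s'}\mathbb P(s'\mid s,a)\,x_i(s').$$
A stationary joint policy $\pi$ assigns a distribution over joint actions to each state. Its *backup* is $(T_\pi x)_i(s)=\mathbb E_{a\sim\pi(s)}Q_i^x(s,a)$. This map is a $\gamma$-contraction, and its fixed point is the value $V^\pi$.

We call $\pi$ a *$\delta$-CE for $x$* if, for all $s$, $i$, and maps $\phi$ from the actions of $i$ to themselves,
$$\mathbb E_{b\sim\pi(s)}\big[Q_i^x(s,\phi(b_i),b_{-i})-Q_i^x(s,b)\big]\le\delta. \tag{1}$$

**Approximate equilibrium.** In *mediated* play, a mediator draws a joint action $b$ from a distribution that depends on the public history. She privately recommends $b_i$ to player $i$, and the players choose a joint action $a$. Then $b$, $a$, and the next state become public. This is the protocol of [9].

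**Definition 1.** The mediator's policy is an *$\epsilon$-subgame-perfect correlated equilibrium* ($\epsilon$-SPCE) if, after every public history, no player can gain more than $\epsilon$ in expectation by deviating from obedience while the others obey. A deviation may depend on the public history and on the player's current recommendation.

In *unmediated* play, the history consists of the states and joint actions, and the players randomize independently.

**Definition 2.** A strategy profile in unmediated play is an *$\epsilon$-subgame-perfect Nash equilibrium* ($\epsilon$-SPNE) if, after every history, no player can gain more than $\epsilon$ by changing her strategy.

In both definitions, gains are discounted from the history in question. An $\epsilon$-SPCE with deterministic recommendations is a pure $\epsilon$-SPNE, since the players can compute the recommendations themselves.

**Controllers.** A *finite-state controller* has an explicitly listed set of memory states, an initial one, and a stationary joint policy for each. It updates its memory deterministically from the information that becomes public in each round. In unmediated play, its policies are product policies.

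### 2.2 Classes of Markov games

An MG is *succinct* if its states and each player's actions are listed, and $r(s,a)$ and $\mathbb P(\cdot\mid s,a)$ can be computed in polynomial time for each joint action $a$. It is *turn-based* if at most one player has a choice at each state.

For *zero-sum NMGs* we use the characterization in [5, Proposition 1] for $n\ge3$, up to a normalization of the rewards. For an interaction graph $(\mathcal N,\mathcal E)$,
$$r_i(s,a)=\sum_{j:(i,j)\in\mathcal E}r_{i,j}(s,a_i,a_j),\qquad \sum_i r_i(s,a)=0,\qquad \mathbb P(s'\mid s,a)=\sum_{j\in\mathcal N_C}\mathbb F_j(s'\mid s,a_j).$$
Here $\mathcal N_C$ is the set of players adjacent to all others. If it is empty, the transitions do not depend on the actions.

## 3 Subgame-Perfect Equilibrium Computation

### 3.1 Self-enforcing sets of nodes

A *node* $m$ consists of a stationary joint policy $\pi_m$, a successor node $\mathrm{next}(m)$, a *value* $x_m\in\mathbb R^{\mathcal N\times\mathcal S}$, and a *threat* $w_m\in\mathbb R^{\mathcal N\times\mathcal S}$.

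A finite set $\mathcal M$ of nodes that is closed under $\mathrm{next}$ defines a controller. At node $m$ and state $s$, it recommends $b\sim\pi_m(s)$. If everyone obeys, it moves to $\mathrm{next}(m)$. Otherwise, let $i$ be the first player who disobeyed and let $s'$ be the new state. The controller then moves to a fixed node
$$\mathrm{reset}(i,s')\in\arg\min_{m'\in\mathcal M}x_{m',i}(s').$$
Answering a deviation with the deviator's worst continuation is Abreu's principle [11].

**Proposition 1.** *Suppose that every $m\in\mathcal M$ satisfies the following conditions.*

- *(P1) $x_m=T_{\pi_m}x_{\mathrm{next}(m)}$.*
- *(P2) $\pi_m$ is a $\delta$-CE for $w_m$.*
- *(P3) $x_{\mathrm{next}(m)}\ge w_m-\delta$.*
- *(P4) $\min_{m'\in\mathcal M}x_{m'}\le w_m+\delta$.*

*Then the controller is a $3\delta H$-SPCE from every initial node.*

A stationary equilibrium needs a policy whose value *equals* the vector it was computed for. Proposition 1 replaces this equation by two inequalities, which different nodes may witness. Obedience must be worth at least the threat, and each coordinate of the threat must be carried out by some node.

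### 3.2 Value iteration against the running minimum

Fix $\epsilon\in(0,1)$ and set
$$\delta=\frac{\epsilon}{3H},\qquad D=nS\lceil 2H/\delta\rceil,\qquad L=\lceil H\ln(2H/\delta)\rceil .$$
Let $\lfloor x\rfloor_\delta$ round every coordinate down to a multiple of $\delta$. Let $\textsf{CE-ORACLE}(w)$ return a $\delta$-CE for $w$. An *anchor* is a node that is its own successor.

**Algorithm 1** (Value iteration against the running minimum)

1. Create an anchor $\alpha_0$ with an arbitrary pure stationary policy and the value of that policy.
2. For each epoch $k=1,\dots,D+2$:
   - (a) Set $m\leftarrow\alpha_{k-1}$ and $w\leftarrow\lfloor x_m\rfloor_\delta$.
   - (b) Set $\pi\leftarrow\textsf{CE-ORACLE}(w)$.
   - (c) Repeat $L$ times: create a node with policy $\pi$, successor $m$, value $T_\pi x_m$, and threat $w$, and let $m$ denote this new node. If now $x_m\not\ge w$, set $w\leftarrow\min\{w,\lfloor x_m\rfloor_\delta\}$ and return to (b).
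   - (d) Create an anchor $\alpha_k$ with policy $\pi$, value $V^\pi$, and threat $w$. Set $w^k\leftarrow w$.
3. Let $W_k=\min_{l\ge k}w^l$. Find $k\in[D+1]$ with $W_k=W_{k+1}$.
4. Let $\mathcal M$ consist of $\alpha_k$ and all nodes created in epochs $l>k$. Output the controller of $\mathcal M$ started at $\alpha_k$, omitting unreachable nodes.

**Theorem 1.** *For every MG, Algorithm 1 outputs an $\epsilon$-SPCE. It makes $O(n^2S^2H^4/\epsilon^2)$ oracle calls, $\tilde O(n^2S^2H^5/\epsilon^2)$ backups, and $O(nSH^2/\epsilon)$ evaluations of stationary policies. The controller has $\tilde O(n^2S^2H^3/\epsilon)$ memory states and follows a single stationary policy as long as nobody deviates.*

*Proof Sketch.* Within an epoch the threat only decreases, so it eventually survives $L$ backups of one policy. That policy is then worth nearly the threat or more, and can be played forever. This gives (P1)–(P3).

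The difficulty is (P4). The nodes that carry out the threat $w^k$ lead to the previous anchor, which relies on the earlier threat $w^{k-1}$. These threats need not converge. Their suffix minima $W_k$, however, form an increasing sequence on a grid of height at most $D$. When $W_k=W_{k+1}$, the later epochs already carry out the threat on which $\alpha_k$ relies, and the earlier epochs can be discarded. The full proof is in Appendix B. ∎

### 3.3 Consequences

Below, "polynomial" means polynomial in the size of the game, $H$, and $1/\epsilon$.

**Corollary 1.**

1. *For succinct MGs, a randomized algorithm computes an $\epsilon$-SPCE in expected polynomial time. If expected rewards and transitions under product distributions are computable in polynomial time, a deterministic polynomial-time algorithm exists.*
2. *For turn-based MGs, a pure $\epsilon$-SPNE can be computed in polynomial time.*
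3. *For zero-sum NMGs on any network, an $\epsilon$-SPCE in which every recommendation has a product distribution can be computed in polynomial time.*

Part 3 needs no correlation between the players. Each can draw her action from a private device, provided that the draws are disclosed after the round. The model also need not be known.

**Corollary 2.** *Suppose that rewards can be evaluated, but $\mathbb P(\cdot\mid s,a)$ can only be sampled, at pairs $(s,a)$ of our choice. An $\epsilon$-SPCE can then be found with probability at least $1-\zeta$, with expected time and sample complexity $\mathrm{poly}(n,S,A,H,1/\epsilon,\log(1/\zeta))$.*

## 4 Hardness for Subgame-Perfect NE Computation

In zero-sum NMGs, marginalizing a Markov coarse correlated equilibrium gives a Markov Nash equilibrium [5, 12]. One might therefore expect that the disclosure in Corollary 1(3) can be removed. We show that it cannot, unless PPAD has polynomial-time algorithms.

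Recall the PPAD-complete problem End-of-Line [13]. Circuits describe a directed graph on $\{0,1\}^k$ with in- and out-degrees at most one, in which $0^k$ is the start of a path. The task is to find another endpoint of a path.

**Theorem 2.** *There is a polynomial-time map from End-of-Line instances to zero-sum NMGs and accuracies $\epsilon$, with $H$ and $1/\epsilon$ polynomially bounded, that has the following properties.*

1. *From any $\epsilon$-SPNE given as a finite-state controller, a solution of the instance can be computed in time polynomial in the sizes of the instance and the controller.*
2. *Suppose that the graph consists of one path and isolated vertices. Then the end of the path can be computed in polynomial time from the mixed actions that any $\epsilon$-SPNE prescribes along one fixed history of length at most $S$. No bound on the memory of the equilibrium is needed.*

*Proof Sketch.* We build a map whose noisy periodic orbits either reveal a solution or are exponentially long, and implement it by a circuit. The game cycles through one state per gate. At each state, one player decides whether to quit, while a second player may tax or subsidize her for staying.

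In every equilibrium, quitting, taxes, and subsidies are all rare. The continuations that follow rare actions therefore have little influence, however they are chosen. Along the history on which nothing rare happens, the quitting probabilities evaluate the circuit backwards in time. A finite controller makes this sequence of evaluations eventually periodic. The full proof is in Appendix C. ∎

## 5 Concluding Remarks

We showed that perfection and computational efficiency are compatible in general-sum MGs with many players, once deviations can be detected and remembered. We also showed that in zero-sum NMGs, observing the actions without the underlying draws is not enough.

Several questions remain. Theorem 2 does not cover players who share a public random signal but do not disclose their own draws. We do not know whether the dependence on $1/\epsilon$ in Theorem 1 can be made polylogarithmic for fixed $\gamma$. Finally, it would be interesting to find simple learning dynamics that reach these equilibria.

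---

# Supplementary Materials

Appendix A reviews the literature. Appendix B proves the results of Section 3, and Appendix C proves Theorem 2.

## A Related Work

**Markov equilibria.** The hardness of stationary equilibria [3, 4] extends to zero-sum NMGs [5] and to correlated play with a single controller [14]. Efficient algorithms for general zero-sum NMGs address finite or truncated horizons [5, 12, 15]. Theorem 1 is consistent with these lower bounds because its controllers react to deviations.

**Punishments and value sets.** Set iteration originates in [7] and has been developed for stochastic games in [8, 16, 17]. That the deviators' worst payoffs determine the incentive constraints is due to Abreu [11], and this is exploited algorithmically in [8, 18]. Disclosing recommendations so that deviations can be punished also appears in [19]. Proposition 1 is a verification argument in this tradition. The new step is the construction in Algorithm 1, which never represents a set of payoff vectors.

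**Hardness with history dependence.** Nash equilibria of repeated games with three or more players are hard [20], using stage games that are themselves hard. In Theorem 2, every auxiliary game is solvable by linear programming. The authors of [21] prove hardness for periodic orbits and, more generally, for fixed sets, at an accuracy chosen after the bound on their size. We need a single accuracy that works for all polynomial sizes, so we use a different construction. It builds on the path embeddings of [22, 23] and on the purification and sorting technique of [24].

**Comparison with [9].** Gan and Majumdar compute a nearly *optimal* correlated equilibrium, which we do not attempt. Their running time has an exponent proportional to $n$. For turn-based games it is polynomial in $n$ when the discount factor and the accuracy are constants. Their incentive constraints range over all histories and are implied by Definition 1. Corollary 1(1) therefore answers their question about finding one equilibrium.

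## B Omitted Details in Section 3

### B.1 Proof of Proposition 1

Condition (P1) is the Bellman equation for obedient play on $\mathcal M\times\mathcal S$. Hence $x_{m,i}(s)$ is the payoff of player $i$ from $(m,s)$ when everyone obeys.

Fix $i$. When the others obey, she faces a Markov decision process on $\mathcal M\times\mathcal S$ in which she sees $b_i$ before acting. Let $V^\dagger$ be its optimal value, and put
$$g=\max_{m,s}\big(V^\dagger(m,s)-x_{m,i}(s)\big).$$
Let $u=\min_{m'\in\mathcal M}x_{m'}$. Fix $(m,s)$ and a recommendation $b$. Evaluate the next node by its obedient value. Then obeying yields $Q_i^{x_{\mathrm{next}(m)}}(s,b)$, and playing $a_i\ne b_i$ yields $Q_i^u(s,a_i,b_{-i})$.

By (P3) and (P4), the gain from playing $a_i$ is at most
$$Q_i^{w_m}(s,a_i,b_{-i})-Q_i^{w_m}(s,b)+2\delta .$$
This bound also holds for $a_i=b_i$, where the gain is zero. Substitute $a_i=\phi(b_i)$ and average over $b\sim\pi_m(s)$. By (P2) and (1), the expected gain is at most $3\delta$ for every $\phi$.

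Evaluating the next node by $V^\dagger$ instead adds at most $\gamma g$. The Bellman optimality equation thus gives $g\le3\delta+\gamma g$, so $g\le3\delta H$. Every public history leads to some pair $(m,s)$, which completes the proof. ∎

### B.2 Proof of Theorem 1

All node values lie in $[-H,H]^{\mathcal N\times\mathcal S}$, and all threats lie on the grid obtained by rounding this box. A monotone sequence on this grid changes at most $D$ times.

**Claim 1.** *Epoch $k$ makes at most $D+1$ oracle calls. Every node $m$ that it creates satisfies (P1)–(P3) and $w_m\ge w^k$. Each coordinate of $w^k$ equals the same coordinate of $\lfloor x_{m'}\rfloor_\delta$, where $m'$ is $\alpha_{k-1}$ or a node of epoch $k$.*

*Proof.* Each return to (b) strictly lowers some coordinate of $w$ and raises none. This gives the bound on the calls and the inequality $w_m\ge w^k$. The last statement follows from the assignments to $w$ in (a) and (c). Conditions (P1) and (P2) hold by construction.

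Before each backup in (c), the current node $m$ satisfies $x_m\ge w$. Indeed, this holds after (a), and it is checked and restored after every backup. Hence the nodes created in (c) satisfy (P3).

When (d) is reached, the current node satisfies $x_m\ge w$, and $x_m$ was obtained by $L$ consecutive applications of $T_\pi$. Therefore $\|x_m-V^\pi\|\le2H\gamma^L\le\delta$. This gives $V^\pi\ge w-\delta$, which is (P3) for the anchor. ∎

**Claim 2.** *The index $k$ in Step 3 exists, and the set $\mathcal M$ in Step 4 is closed under $\mathrm{next}$ and satisfies (P4).*

*Proof.* The sequence $W_1\le\dots\le W_{D+2}$ lies on the grid. Hence one of its $D+1$ steps is an equality.

The successor of a node of epoch $l>k$ is either a node of the same epoch or $\alpha_{l-1}$. Also, $\alpha_k$ is its own successor. Thus $\mathcal M$ is closed.

Every $m\in\mathcal M$ was created in an epoch $l\ge k$, so $w_m\ge w^l\ge W_k$. On the other hand, each coordinate of $W_{k+1}$ is a coordinate of some $w^l$ with $l\ge k+1$. By Claim 1, it is the rounded value of a node in $\mathcal M$. Consequently,
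$$\min_{m'\in\mathcal M}x_{m'}\le W_{k+1}+\delta=W_k+\delta\le w_m+\delta. \qquad ∎$$

Proposition 1 now shows that the output is an $\epsilon$-SPCE. It stays at $\alpha_k$ until someone deviates.

There are at most $(D+1)(D+2)$ oracle calls, at most $L$ backups per call, and $D+3$ policy evaluations. A reachable node is $\alpha_k$, one of the at most $nS$ reset nodes, or an iterated successor of a reset node. Each reset node accounts for at most $(D+1)L+1$ nodes. Since $D=O(nSH^2/\epsilon)$ and $L=\tilde O(H)$, the stated bounds follow. ∎

### B.3 Proof of Corollary 1

The oracle is called only at grid points, so its inputs have polynomial bit length. Each node value results from one linear solve followed by polynomially many affine maps. Exact arithmetic therefore suffices, and it remains to implement the oracle.

*Part 1.* The auxiliary payoffs are $O(H)$ in absolute value and can be evaluated at every joint action. Let each player run a no-swap-regret algorithm against the sampled actions of the others. After $\mathrm{poly}(n,A,H/\delta)$ rounds, the empirical distribution satisfies (1) with probability at least $1/2$ [25]. Its support is polynomial, so we can check (1) and repeat if necessary. Backups and policy evaluations are polynomial for the same reason.

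For the deterministic statement we use [26]. It computes, in polynomial time, an exact correlated equilibrium of polynomial support in any game with polynomially many players and actions whose expected payoffs under product distributions are computable in polynomial time.

*Part 2.* At each state, let the player who moves choose an action maximizing $Q_i^w(s,\cdot)$. This policy is pure and satisfies (1) exactly.

*Part 3.* Put $f_i(a_i)=\gamma\sum_{s'}\mathbb F_i(s'\mid s,a_i)w_i(s')$ for $i\in\mathcal N_C$, and $f_i=0$ otherwise. Then $Q_i^w(s,a)-r_i(s,a)-f_i(a_i)$ does not depend on $a_i$. The auxiliary game thus has the same Nash equilibria as the game with payoffs $r_i+f_i$.

Add a player with one action and payoff $-\sum_if_i(a_i)$. The result is a zero-sum polymatrix game, and an exact Nash equilibrium of such a game can be computed by linear programming [6]. This equilibrium is a product distribution satisfying (1). Backups of product policies are polynomial by separability. ∎

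### B.4 Proof of Corollary 2

For each $(s,a)$, let $\hat{\mathbb P}(\cdot\mid s,a)$ be the empirical distribution of $N$ independent samples. Take
$$N=O\big((S+n\log A+\log(1/\zeta))H^4/\epsilon^2\big).$$
Apply Hoeffding's inequality and a union bound over the at most $SA^n$ pairs and the $2^S$ sets of next states. With probability at least $1-\zeta$, every row of $\hat{\mathbb P}$ is within $\epsilon/(4H^2)$ of the true row in $\ell_1$.

On this event, replace the kernel one round at a time. The payoff of any strategy profile, from any node and state, changes by at most $\sum_{t\ge1}\gamma^tH\epsilon/(4H^2)\le\epsilon/4$. An $\epsilon/2$-SPCE produced by Algorithm 1 for the empirical game is therefore an $\epsilon$-SPCE of the true game.

The randomized algorithm of Corollary 1(1) inspects only polynomially many rows in expectation. We draw the samples for a row when it is first inspected. ∎

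## C Omitted Details in Section 4

### C.1 A map without short periodic orbits

Given an End-of-Line instance on $\{0,1\}^k$, first subdivide every edge into $2^k$ edges by appending a $k$-bit counter to the vertex names. The endpoints of paths are preserved, and every cycle now has at least $2^k$ edges.

**Embedding.** Write a point of $[0,1]^d$, where $d=4k+2$, as two blocks of length $2k$ followed by a *phase* in $[0,1]^2$. Represent each edge $(u,v)$ by the four segments
$$(u,u,0,0)\to(u,v,1,0)\to(u,v,1,1)\to(v,v,0,1)\to(v,v,0,0).$$
Let $\Gamma$ be their union, and let $d_\Gamma$ denote arclength along $\Gamma$ in the maximum norm. Along each edge, the phase goes once around the boundary of the unit square at unit speed. We have
$$q,\tilde q\in\Gamma,\ \ \|q-\tilde q\|<\tfrac12\quad\Longrightarrow\quad d_\Gamma(q,\tilde q)\le2\|q-\tilde q\|. \tag{2}$$

To see this, number the four segments of an edge from 1 to 4. The two phases cannot lie on opposite sides of the square. For the pairs of types $(1,1),(1,2),(2,2)$, the first blocks are Boolean and show that the two edges have the same tail. For $(2,3),(3,3),(3,4),(4,4)$, the second blocks show that they have the same head. For $(4,1)$, the first blocks show that the head of one is the tail of the other. The points thus lie on equal or consecutive segments, and (2) follows by comparing their phases.

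**Projection.** Set $r=10^{-2}$, $\sigma=10^{-4}$, and $\eta=10^{-6}$. Suppose that $\operatorname{dist}(z,\Gamma)\le2r$. Project the phase of $z$ radially from $(\frac12,\frac12)$ onto the boundary of the square, and call the result $\varphi(z)$. Starting from a nearest point of $\Gamma$, slide along $\Gamma$ the short way until the phase is $\varphi(z)$, stopping early if the path ends. Call the result $\Pi(z)$.

The map $\Pi$ fixes $\Gamma$ pointwise, and on its domain
$$\|z-\tilde z\|\le2r\quad\Longrightarrow\quad d_\Gamma(\Pi(z),\Pi(\tilde z))\le5\|z-\tilde z\|. \tag{3}$$
Indeed, both phases are at least $0.48$ from the center. So $\varphi$ is $2.1$-Lipschitz in the maximum norm, and $5$-Lipschitz in arclength. By (2), both slides stay on one arc of $\Gamma$ of length at most $1/2$, on which the phase is an isometry. Stopping at an endpoint does not increase distances. Taking $z=\tilde z$ also shows that the choice of nearest point is irrelevant.

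If $\|z\|\le2r$ and $z$ has phase $(t_1,t_2)$, then $\Pi(z)$ lies on the segment that starts at the origin. Its norm equals its arclength from the origin, and
$$\|\Pi(z)\|=\Big(\frac{t_1-t_2}{1-2t_2}\Big)_+\le t_1\le\|z\|. \tag{4}$$
Let $\Pi^+(z)$ and $\Pi^-(z)$ be $\Pi(z)$ moved by $\sigma$ forwards and backwards along $\Gamma$, again stopping at endpoints.

**The map.** Define $F=(F_z,F_\theta)$ on points $(z,\theta)\in[0,1]^d\times[0,1]$, using the first case that applies:
$$
F_z=\begin{cases}0&\text{if }\theta>\frac34\text{ or }\operatorname{dist}(z,\Gamma)>2r,\\ \Pi^-(z)&\text{if }\theta>\frac14,\\ \Pi^+(z)&\text{otherwise,}\end{cases}
\qquad
F_\theta=\begin{cases}0&\text{if }\|z\|\le r/2,\\ 1&\text{if }\theta>\frac12\text{ or }\operatorname{dist}(z,\Gamma)>r,\\ 0&\text{otherwise.}\end{cases}
$$
This map is computable in polynomial time. A segment within $2r$ of $z$ belongs to an edge whose tail is the rounded first block of $z$, or whose head is the rounded second block.

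Write $x\leadsto x'$ if each coordinate $x'_j$ is within $\eta$ of the interval spanned by $\{F_j(\xi):\|\xi-x\|\le\eta\}$.

**Lemma 1.** *Let $x^0,x^1,\dots$ satisfy $x^{c+1}\leadsto x^c$ for all $c\ge0$.*

1. *If the sequence is periodic with period less than $2^k$, rounding the first block of some $x^c$ gives a solution.*
2. *If the graph consists of one path and isolated vertices, rounding the first block of $x^0$ gives the end of the path.*

*Proof.* Let $(z,\theta)\leadsto(z',\theta')$. By (3),
$$\operatorname{dist}(z,\Gamma)\le r+\eta,\ \ \theta\le\tfrac12+\eta\quad\Longrightarrow\quad\|z'-\Pi(z)\|\le\sigma+6\eta\le2\sigma. \tag{5}$$
Define
$$\mathcal A=\{\operatorname{dist}(z,\Gamma)\le2\sigma,\ \theta\le\eta\},\qquad \mathcal B=\{\operatorname{dist}(z,\Gamma)\le2\sigma,\ |\theta-\tfrac12|\le\eta,\ \|z\|>r/2+\eta\}.$$
Consider the following five cases.

- (i) If $\operatorname{dist}(z,\Gamma)\le r-\eta$ and $\theta<\frac12-\eta$, then $\theta'\le\eta$. By (5), the next point is in $\mathcal A$. In particular, $\mathcal A$ is never left.
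- (ii) If $\|z\|\le r/2-\eta$, then $\theta'\le\eta$, and (4) gives $\|z'\|\le r/2+\sigma+\eta$. The next point is in case (i).
- (iii) If $\theta>\frac34+\eta$, then $\|z'\|\le\eta$. The next point is in case (ii).
- (iv) If $\|z\|\le r/2+\eta$ and $\theta\ge\frac12-\eta$, then (4) gives $\|z'\|\le r/2+3\eta-\sigma$. The next point is in case (ii).
- (v) If $\|z\|>r/2+\eta$, and $\operatorname{dist}(z,\Gamma)>r+\eta$ or $\theta>\frac12+\eta$, then $\theta'\ge1-\eta$. The next point is in case (iii).

Each case leads into $\mathcal A$ within four steps. Call a point *exceptional* if none of the cases applies.

An exceptional point has $\|z\|>r/2+\eta$, since otherwise (i) or (iv) would apply. As (v) fails, it satisfies the hypothesis of (5), so its successor is within $2\sigma$ of $\Gamma$. If the successor is also exceptional, then (i) and (v) both fail for it, and it lies in $\mathcal B$.

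From a point of $\mathcal A$, (3) gives $\|z'-\Pi^+(z)\|\le6\eta$. A second application of (3) gives
$$d_\Gamma(\Pi(z'),\Pi^+(z))\le30\eta\le\sigma/2 .$$
From a point of $\mathcal B$, the same holds with $\Pi^-$. Thus the projection moves by between $\sigma/2$ and $3\sigma/2$, forwards in $\mathcal A$ and backwards in $\mathcal B$, unless it is within $\sigma$ of the endpoint it is approaching. In both sets, $\|z-\Pi(z)\|\le12\sigma$. In $\mathcal B$, the projection is therefore never within $\sigma$ of the origin.

*Part 1.* A periodic sequence lies entirely in $\mathcal A$ or entirely in $\mathcal B$. If its projection comes within $\sigma$ of the endpoint it is approaching, rounding gives that endpoint, which is a solution. Otherwise, the projection moves monotonically and must go around a cycle of length at least $4\cdot2^k$. This takes more than $2^k$ steps.

*Part 2.* Suppose that $x^c$ were exceptional for all large $c$. These points would lie in $\mathcal B$, giving arbitrarily long backward motion on a finite path, which is impossible. Hence infinitely many $x^c$ are not exceptional, and so every $x^c$ lies in $\mathcal A$. After arbitrarily many forward steps, the projection of $x^0$ is within $\sigma$ of the end of the path. ∎

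### C.2 A noisy circuit for the map

Call a number in $[0,1]$ *low* if it is at most $0.1$, *high* if it is at least $0.9$, and *pure* if it is low or high. To each gate $g$ with inputs $u,v$ we associate an affine form
$$\ell_g=\tfrac14-\tfrac{u+v}2\ \ (\mathrm{OR}),\qquad \ell_g=\tfrac34-\tfrac{u+v}2\ \ (\mathrm{AND}),\qquad \ell_g=u-\tfrac12\ \ (\mathrm{NOT}).$$
A *noisy evaluation* assigns values in $[0,1]$ to all wires, so that $g$ is low whenever $\ell_g\ge0.1$ and high whenever $\ell_g\le-0.1$.

On pure inputs the gates are correct. Moreover, one high input makes an OR high, and one low input makes an AND low. Finally, for every $u$, at least one of $\mathrm{OR}(u,u)$ and $\mathrm{AND}(u,u)$ is pure: the first is high if $u\ge0.35$, and the second is low if $u\le0.65$.

Let $R=2/\eta$. We *decode* $d+1$ groups of $R$ wires as the point of $[0,1]^{d+1}$ whose $j$-th coordinate is the fraction of high wires in group $j$.

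**Lemma 2.** *One can construct in polynomial time a circuit with $d+1$ input groups and $d+1$ output groups that has the following property. Let $E_0,E_1,\dots$ be noisy evaluations in which the inputs of $E_c$ equal the outputs of $E_{c+1}$. Then the decoded outputs satisfy $x^{c+1}\leadsto x^c$.*

*Proof.* We adapt the construction of [24]. Let $J$ be the smallest power of two exceeding $(d+1)R^2$.

Copy each input wire $J$ times, using a binary tree of the pairs $\mathrm{OR}(u,u),\mathrm{AND}(u,u)$. At most one leaf of each tree is not pure, and a pure input is copied correctly. Hence all but at most $(d+1)R$ of the $J$ copies of the whole input are pure.

Decode each copy as a point $\xi$, and use a Boolean circuit to write each $\lfloor RF_j(\xi)\rfloor$ in unary on $R$ wires. For each $j$, sort the resulting $JR$ wires in decreasing order, using a sorting network of AND and OR gates. Output copies of the wires in positions $J,2J,\dots,RJ$.

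Suppose that $a$ inputs of this sorting network are high and $b$ are not pure. Then the first $a$ sorted wires are high, and those after position $a+b$ are low. This follows by comparison with the two Boolean evaluations in which all non-pure inputs are replaced by 0, or all by 1. Since $b\le(d+1)R^2<J$, each output group has at most one non-pure wire, whatever the input was.

Let $f_-$ and $f_+$ be the least and greatest values of $\lfloor RF_j(\xi)\rfloor$ over the pure copies. Then $a>J(f_--1)$ and $a+b<J(f_++1)$. The number of high outputs in group $j$ therefore lies in $[f_--1,f_+]$.

The input of $E_c$ is itself an output, so it has at most one non-pure wire per group. Every pure copy $\xi$ thus satisfies $\|\xi-x^{c+1}\|\le1/R$. The rounding errors in the output total at most $2/R=\eta$, which proves $x^{c+1}\leadsto x^c$. ∎

### C.3 The game

Number the gates $1,\dots,G$ so that the output gates come first and each gate precedes the gates that feed it. Identify each input wire with the corresponding output gate. The affine forms become
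$$\ell_g(x)=\beta_g+\sum_{j\ne g}c_{gj}x_j,\qquad|\beta_g|\le1,\qquad\sum_j|c_{gj}|\le1 .$$
Set
$$H=1000G,\qquad\rho=1-\gamma=1/H,\qquad M=H^9,\qquad\epsilon=H^{-2}.$$

The players are *readers* $1,\dots,G$, a *regulator* $0$, and a *bank*. The states are $s_1,\dots,s_G$ and an absorbing state with no rewards and no choices.

At $s_g$, reader $g$ chooses $q\in\{0,1\}$ and the regulator chooses $b\in\{-1,0,1\}$. Nobody else has a choice. If $q=1$ (*quit*), play is absorbed. If $q=0$ (*stay*), it moves to $s_{g+1}$, with $s_{G+1}=s_1$. The rewards at $s_g$ are
$$
r_g=(1-q)(\beta_g-Mb),\qquad r_j=c_{jg}\frac{q-\rho}{\rho}\ \ (\text{readers } j\ne g),\qquad
r_0=\begin{cases}M(\rho-q)&b=1,\\0&b=0,\\M(q-2\rho)&b=-1.\end{cases}
$$
The bank receives minus the sum of these rewards.

The terms $Mbq$ cancel between $r_g$ and $r_0$. The bank's reward is therefore a function of $q$ plus a function of $b$. Since one player controls each transition, this is a zero-sum NMG on the complete graph. All rewards are at most $3M$ in absolute value. Dividing the rewards and $\epsilon$ by $3M$ gives the normalization of Section 2, and we analyze the game before this division.

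Fix an $\epsilon$-SPNE, and let $U_j(h)$ be the continuation payoff of player $j$ after history $h$. At a history ending in $s_g$, let $p$ be the probability of quitting, let $q_\pm$ be the probabilities of $b=\pm1$, and put $\bar b=q_+-q_-$. Define
$$y=\beta_g+\gamma\,\mathbb E_b\,U_g(h,\text{stay},b).$$
Reader $g$ obtains $y-M\bar b$ by staying and $0$ by quitting.

We repeatedly use the following consequence of one-round deviations: *an action played with probability $\mu>0$ is at most $\epsilon/\mu$ worse than any other action.*

**Claim 3.** *Let $K=12H^3$. At every history, $q_++q_-\le K/M$ and $|U_j(h)|\le K$ for $j=0,\dots,G$.*

*Proof.* The regulator can always play $0$, so $U_0\ge-\epsilon$. A reader can quit at her next turn, visiting each other state at most once before it. Hence $U_j\ge-H-\epsilon\ge-2H$ for all readers, and $y\ge-3H$.

Since reader $g$ could stay, $p(y-M\bar b)\le\epsilon$. Therefore $-pM\bar b\le4H$.

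Consider $\Phi=U_0+\frac{3\rho}2\sum_{j=1}^GU_j$. In the corresponding combination of expected one-round rewards, the terms containing $M$ add up to
$$-\frac{\rho M}2(q_++q_-)-\Big(1-\frac{3\rho}2\Big)pM\bar b .$$
The other terms add up to at most $3G/2\le H$. Thus every round contributes at most $5H-\frac{\rho M}2(q_++q_-)$. Summing over rounds and using the lower bounds above gives
$$-H\le-\epsilon-3G\le\Phi(h)\le5H^2-\frac{\rho M}2(q_++q_-).$$
This yields $q_++q_-\le12H^3/M$. Combined with the lower bounds, $\Phi\le5H^2$ also yields $U_0\le6H^2$ and $U_j\le4H^3$. ∎

**Claim 4.** *At a history $h$ ending in $s_g$, put $\chi=(p-\rho)/\rho$ and $\tau=36H^{-5}$. Then $\chi\in[-\tau,1+\tau]$ and $|U_g(h)|\le2/H$. Moreover, $y\ge1/20$ implies $\chi\le0.1$, and $y\le-1/20$ implies $\chi\ge0.9$.*

*Proof.* By Claim 3, the regulator plays $0$ with probability at least $1/2$. Also, her choice changes her continuation payoff by at most $2K$. Hence $M(\rho-p)$ and $M(p-2\rho)$ are both at most $2K+2\epsilon\le3K$. This gives the range of $\chi$, and in particular $\rho/2\le p\le3\rho$.

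Both actions of reader $g$ now have probability at least $\rho/2$. So $|y-M\bar b|\le2\epsilon/\rho=2/H$, and consequently $|U_g(h)|\le2/H$.

If $y\ge1/20$, then $Mq_+\ge M\bar b\ge1/40$. Comparing the regulator's actions $1$ and $0$ gives
$$M(p-\rho)-2K\le\epsilon/q_+\le40\epsilon M .$$
Therefore $\chi\le40/H+\tau\le0.1$. If $y\le-1/20$, then $Mq_-\ge1/40$. The same comparison for the action $-1$ gives $1-\chi\le0.1$. ∎

Let $h_1,h_2,\dots$ be the *main history*, which starts at $s_1$ and on which $(q,b)=(0,0)$ in every round. Let $g(t)$ be the index of the state at $h_t$. Let $\chi_t$, $p_t$, and $y_t$ be the quantities above at $h_t$, and let $\hat\chi_t$ be $\chi_t$ clipped to $[0,1]$.

**Claim 5.** *For $c\ge0$, assign to gate $g$ the value $\hat\chi_{cG+g}$. These assignments are noisy evaluations $E_c$ in which the inputs of $E_c$ are the outputs of $E_{c+1}$.*

*Proof.* Fix $t$ and let $j=g(t)$. For $t<u<t+G$,
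$$U_j(h_u)=c_{j,g(u)}\chi_u+\gamma(1-p_u)\,\mathbb E_b\,U_j(h_u,\text{stay},b).$$
By Claim 3, the last expectation differs from $U_j(h_{u+1})$ by at most $2K^2/M\le H^{-2}$. The same bound applies to the expectation that defines $y_t$.

Unroll these identities up to the next turn of reader $j$, where $|U_j(h_{t+G})|\le2/H$ by Claim 4. Every accumulated factor lies in $[1-4\rho G,1]=[0.996,1]$. It follows that
$$\Big|y_t-\beta_j-\sum_{u=t+1}^{t+G-1}c_{j,g(u)}\hat\chi_u\Big|\le0.004(1+\tau)+\tau+\frac2H+\frac G{H^2}<0.01 .$$
Thus $y_t$ is within $0.01$ of $\ell_j$, evaluated at the next occurrence of each input of gate $j$. By Claim 4, the gate constraint holds.

By our numbering, the next occurrence of an internal input is in the same pass through the states. The next occurrence of an output gate is in the following pass. This is the required identification. ∎

### C.4 Proof of Theorem 2

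The game has polynomial size, and $H$ and the inverse of the normalized accuracy are polynomially bounded. By Claim 5 and Lemma 2, the quitting probabilities along the main history of any $\epsilon$-SPNE determine points $x^c$ with $x^{c+1}\leadsto x^c$.

For part 2, the point $x^0$ is determined by the first $G$ rounds. Lemma 1(2) recovers the end of the path from it.

For part 1, suppose that the controller has $T$ memory states. Along the main history, its memory at $s_1$ repeats within $T$ passes. We can therefore compute a periodic tail of $(x^c)$ with period at most $T$. If $T<2^k$, Lemma 1(1) gives a solution. If $T\ge2^k$, exhaustive search over the original instance takes time polynomial in $T$ and the size of the instance. ∎
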